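\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{Cotangent bundles of complete intersections containing a given subscheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field, and let $Z\subset X$ be a closed subscheme. The cotangent sheaf $\Omega_Z$ is a quotient of $\Omega_X|_Z$. So if $\Omega_X$ is ample or nef, then so is $\Omega_Z$. The same holds for Jabbusch's intermediate notion of a quasi-ample bundle, that is, one which is ample on every curve \cite{J09}. Positivity of the cotangent bundle therefore restricts the subschemes which $X$ can contain, and we may ask whether there are any restrictions beyond this obvious one. The main source of varieties with ample cotangent bundle is the following theorem. It was conjectured by Debarre \cite{D05} and proved by Brotbek and Darondeau and by Xie.

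\begin{thm}\textup{\cite{BD18, X18}}\label{A}
If $c\geq N/2$, the intersection of $c$ general hypersurfaces of sufficiently high degrees in $\PP^N$ has ample cotangent bundle.
\end{thm}

This gives no information about complete intersections which are required to contain a given $Z$. These are in general special, and their cotangent bundles need not even be nef. In this paper we prove Debarre's conjecture with an arbitrary base scheme: the only tangent directions in which positivity can fail are those of $Z$ itself.

\begin{thm}\label{B}
Let $P$ be a smooth projective variety of dimension $N$ over an algebraically closed field of any characteristic, with a very ample line bundle $\sO_P(1)$. Let $1\leq n\leq N/2$ and $c=N-n$. Let $Z\subset P$ be any closed subscheme of dimension at most $n$, and let $a\geq 1$ be an integer. There is an explicit $d_0$ such that for all $d_1,\ldots,d_c\geq d_0$, the intersection $X$ of general hypersurfaces of degrees $d_1,\ldots,d_c$ containing $Z$ has the following properties.
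\begin{enumerate}
\item The stable base locus of $\sO_{\PP(\Omega_X)}(1)\otimes\sO_X(-a)$ is contained in $\PP(\Omega_Z)$.
\item $\Omega_X$ is ample (respectively quasi-ample, nef) if and only if $\Omega_Z$ is.
\item If the total Zariski tangent space $TZ$ has dimension at most $n$, then $X$ is smooth, and $\Sym^{2l}\Omega_X\otimes\sO_X(-2al)$ is globally generated over $X-Z$ for $l\gg0$.
\end{enumerate}
\end{thm}

Here $Z$ may be singular, reducible or non-reduced. For $Z=\emptyset$ and $P=\PP^N$ we recover Theorem \ref{A}. By a theorem of Schneider \cite{S92}, the bound $n\leq N/2$ cannot be weakened even in that case.

In Section \ref{sec:ex} we deduce that the obvious restriction is the only one. A projective scheme lies on a smooth complete intersection with ample, quasi-ample or nef cotangent bundle exactly when its own cotangent sheaf has that property (Theorem \ref{embed}). Moreover, after a finite cover every vector bundle is a quotient of the restriction of such a cotangent bundle, in a way which preserves and reflects all three properties (Theorem \ref{bundles}). We also show that a smooth surface or threefold, of codimension at least its dimension, can be linked to one with ample cotangent bundle (Theorem \ref{link}).

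Jabbusch asked whether a quasi-ample cotangent bundle must be ample \cite[Section 1.1]{J09}. The irreducible quotients of the bidisc, studied by Shepherd-Barron \cite{SB95}, already show that it need not be (Example \ref{bidisc}). Theorem \ref{B} shows that the failure is not caused by the fundamental group or by a lack of generic positivity. In each dimension $n\geq4$ it occurs on a simply connected complete intersection whose cotangent bundle is ample with respect to a dense open set (Corollary \ref{qa}).

The proof builds on the proofs of Theorem \ref{A}. The shape of our special equations, and the idea of viewing an equation and its differential as two independent polynomials in high powers of the coordinates, are due to Brotbek and Darondeau \cite{BD18}. So is the use of a codimension estimate in the spirit of Benoist \cite{B11}. The passage to arbitrary degrees through reducible equations is Xie's ``product coup'' \cite{X18}. The difficulty is that once the equations vanish on $Z$, the Wronskians from which these authors build their symmetric differentials vanish at every point over $Z$. We deal with this by blowing up $\PP(\Omega_Z)$ and by letting the coefficients of the equations vanish to two different orders along $Z$. Over $Z$ only half of the polynomials survive, but they then involve correspondingly fewer variables. A B\'ezout inequality on curves replaces the use of Nakamaye's theorem in \cite{BD18} and of its effective form in \cite{De20}. We have not tried to optimize $d_0$. For $Z=\emptyset$ and larger codimension, much better bounds are known \cite{CR20}.

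\subsection{Definitions and Examples}

For a coherent sheaf $\sF$ on a projective scheme $Y$ we put $\PP(\sF)=\Proj\Sym\sF$. Thus a point of $\PP(\Omega_Y)$ is a point $y\in Y$ together with a line in the Zariski tangent space $T_yY$.

\begin{definition}
The sheaf $\sF$ is \emph{ample} (respectively \emph{nef}, \emph{semiample}) if $\sO_{\PP(\sF)}(1)$ is. It is \emph{quasi-ample} if its restriction to every integral curve in $Y$ is ample.
\end{definition}

For vector bundles the last notion agrees with that of \cite{J09}. Being ample, quasi-ample or nef passes to quotients and to restrictions. Each of these properties can be tested after pull-back by a finite surjective morphism, and in particular on $Y_{\mathrm{red}}$.

\begin{definition}
For a projective scheme $Z$ let $Z_k=\{x\in Z \mid \dim T_xZ=k\}$. The dimension of the \emph{total Zariski tangent space} of $Z$ is
\[ \dim TZ=\max\{k+\dim Z_k \mid Z_k\neq\emptyset\}. \]
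\end{definition}

We always have $\dim TZ\geq 2\dim Z$, with equality if $Z$ is smooth.

\begin{Ex}\label{thick}
Let $Y$ be smooth and projective, let $\sE$ be a vector bundle on $Y$, and let $Z=\Spec_Y(\sO_Y\oplus\sE)$, where $\sE$ is an ideal of square zero. This is the first infinitesimal neighborhood of the zero section in $\Spec_Y\Sym\sE$. It is finite over $Y$, hence projective, and
\[ \Omega_Z|_Y\cong\Omega_Y\oplus\sE,\qquad \dim TZ=2\dim Y+\operatorname{rk}\sE. \]
If $\Omega_Y$ is ample, it follows that $\Omega_Z$ is ample (respectively quasi-ample, nef) exactly when $\sE$ is.
\end{Ex}

\begin{Ex}\label{bidisc}
Let $\mathbb{H}$ be the upper half plane, let $\Gamma\subset \mathrm{PSL}_2(\mathbb{R})^2$ be an irreducible, cocompact, torsion free lattice, and let $Y=\Gamma\backslash\mathbb{H}^2$, cf.\ \cite{SB95}. Then $\Omega_Y=L_1\oplus L_2$, where $c_1(L_i)$ is represented by a positive multiple of the Poincar\'e form of the $i$-th factor. So $L_i^2=0$, and $\Omega_Y$ is not ample.

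A compact curve on which $L_1$ has degree zero would be the image of some $\{z\}\times\mathbb{H}$. Since $\Gamma$ injects into the first factor, the stabilizer of $\{z\}\times\mathbb{H}$ is abelian, and so it cannot act cocompactly on $\{z\}\times\mathbb{H}$. Thus $L_1$, and likewise $L_2$, has positive degree on every curve. Hence $\Omega_Y$ is quasi-ample.
\end{Ex}

\section{Positivity Away from a Subscheme}

Throughout this section $P$, $N$, $n$, $c$, $Z$ and $a$ are as in Theorem \ref{B}. Note that
\[ 2c\geq N\qquad\text{and}\qquad \dim Z\leq c<N. \]
Let $\sI$ be the ideal sheaf of $Z$, and fix $m\geq0$ such that $\sI(m)$ is globally generated. We choose sections $t_0,\ldots,t_N\in H^0(P,\sO_P(1))$ with no common zero on $P$, in such a way that $t_0,\ldots,t_c$ have no common zero on $Z$. A general choice will do.

\subsection{Blowing Up the Tangent Directions of $Z$}

Let $\Pi=\PP(\Omega_P)$. We write line bundles on $\Pi$ additively, with $\xi=\sO_\Pi(1)$ and with $H$ the pull-back of $\sO_P(1)$. Since $\Omega_P(2)$ is globally generated, $\xi+2H$ is globally generated and $\xi+3H$ is ample.

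We denote the differential by $\partial$. For $f\in H^0(P,\sO_P(d))$ the expression
\[ w_i(f)=t_i\,\partial f-d\,f\,\partial t_i, \]
computed in any local frame of $\sO_P(1)$, defines a global section of $\Omega_P(d+1)$. We regard it as a section of $\xi+(d+1)H$ on $\Pi$. It satisfies the Leibniz rule $w_i(fg)=f\,w_i(g)+g\,w_i(f)$.

Let $\bb\subset\sO_\Pi$ be the ideal of the closed subscheme $\PP(\Omega_Z)$. It is generated locally by the elements of $\sI$ and their differentials. So on the open set $t_i\neq0$, and for any $d\geq m$, it is generated by the sections $f$ and $w_i(f)$ with $f\in H^0(P,\sI(d))$. Let $\wh\Pi\to\Pi$ be the blow-up of $\bb$, and write $\bb\cdot\sO_{\wh\Pi}=\sO_{\wh\Pi}(-E)$. Then $\wh\Pi$ is a projective variety of dimension $2N-1$. If $\sigma$ is a section of $\bb\otimes L$ for a line bundle $L$, we write $\wh\sigma$ for the induced section of $L-E$ on $\wh\Pi$.

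\begin{lemma}\label{ambient}
On $\wh\Pi$, the line bundle $\xi-E+(m+2)H$ is nef, and $2\xi-E+bH$ is ample for $b\geq m+5$.
\end{lemma}
\begin{proof}
For $f\in H^0(P,\sI(m))$, multiply $f$ by the sections of $\xi+2H$ and multiply $w_i(f)$ by the sections of $H$. The products generate $\bb\otimes\sO_\Pi(\xi+(m+2)H)$. They therefore embed $\wh\Pi$ in the product of $\Pi$ and a projective space, whose hyperplane bundle restricts to $\xi-E+(m+2)H$. So this bundle is nef, and its sum with $\xi+3H$ is ample.
\end{proof}

Given $F=(F_1,\ldots,F_c)$ with $F_j\in H^0(P,\sI(d_j))$, define
\[ W(F)=\bigl\{\wh{F_j}=0,\ \wh{w_i(F_j)}=0\ \text{ for } 1\leq j\leq c,\ 0\leq i\leq N\bigr\}\subset\wh\Pi. \]
If $X\subset P$ is the zero scheme of $F$, then $W(F)-E=\PP(\Omega_X)-\PP(\Omega_Z)$ as schemes. The schemes $W(F)$ are the fibers of a projective family over the vector space of all $F$, including those $F$ for which $X$ is singular or reducible. We fix the constants
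\begin{gather*}
\delta=2N-1,\qquad e=2m+1,\qquad b=e+\delta+m+5,\\
r=2(2a+b)N\delta^{N-1},\qquad D=e+(r+1)\delta,\qquad d_0=D^2 .
\end{gather*}
Theorem \ref{B} will follow from the next statement.

\begin{thm}\label{blowup}
If $d_1,\ldots,d_c\geq d_0$ and $F$ is general, then $2(\xi-aH)-E$ is ample on $W(F)$.
\end{thm}

Ampleness is an open condition in a projective family \cite[1.2.17]{L04}, so it is enough to find one such $F$. We need two lemmas on forms of degree $\delta$.

\begin{lemma}\label{codim}
Let $V$ be the space of forms of degree $\delta$ on $\PP^s$, for any $\delta\geq 1$. The set of $(g_1,\ldots,g_s)\in V^s$ having infinitely many common zeros has codimension at least $\delta+1$.
\end{lemma}
\begin{proof}
For such a tuple there is a $k\leq s$ for which $g_1,\ldots,g_{k-1}$ cut out a set of pure dimension $s-k+1\geq1$, and $g_k$ vanishes on one of its finitely many components, say $T$. Choose linear forms $\ell_0,\ell_1$ whose ratio is a non-constant function on $T$. The $\delta+1$ monomials $\ell_0^i\ell_1^{\delta-i}$ are linearly independent on $T$. So, for fixed $g_1,\ldots,g_{k-1}$, the form $g_k$ lies in a finite union of subspaces of codimension at least $\delta+1$.
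\end{proof}

\begin{lemma}\label{bezout}
Let $C$ be a smooth projective curve, let $s\geq1$, and for $1\leq k\leq s$ let $g_k$ be a section of $L_k\boxtimes\sO(\delta)$ on $C\times\PP^s$, where $L_k$ is a line bundle on $C$. Suppose the common zero set of the $g_k$ has a finite fiber over some point of $C$, and contains the graph of a morphism $y:C\to\PP^s$. Then
\[ \deg y^*\sO(1)\leq\delta^{s-1}\sum_{k=1}^s\deg L_k. \]
\end{lemma}
\begin{proof}
By semicontinuity, the $g_k$ form a regular sequence on the generic fiber of $C\times\PP^s\to C$. In particular $g_k\neq0$, so $\deg L_k\geq0$ and the divisor $D_k$ of $g_k$ is nef. Let $T_0=C\times\PP^s$, and let $T_k$ be the part of the cycle $D_k\cdot T_{k-1}$ which dominates $C$. No component of $T_{k-1}$ lies in $D_k$, so both $T_k$ and $D_k\cdot T_{k-1}-T_k$ are effective. The graph of $y$ is a component of $T_s$. If $h$ is the hyperplane class of $\PP^s$, then since $h$ and the $D_k$ are nef,
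\[ \deg y^*\sO(1)\leq h\cdot T_s\leq h\cdot D_s\cdot T_{s-1}\leq\cdots\leq h\cdot D_s\cdots D_1=\delta^{s-1}\sum_k\deg L_k. \qedhere \]
\end{proof}

\subsection{A Special System of Equations}

Let $J=(J_0,\ldots,J_N)$ run over the multi-indices with $|J|=\delta$. We call $J$ \emph{short} if $J_k=0$ for all $k>c$. We use sections of the form
\[ G=\sum_{|J|=\delta}u_J\,t^{(r+1)J} \]
of two kinds.
\begin{enumerate}
\item In a \emph{principal factor}, $u_J\in H^0(P,\sI(e))$ if $J$ is short, and $u_J\in H^0(P,\sI^2(e))$ otherwise.
\item In an \emph{auxiliary factor}, $u_J\in H^0(P,\sO_P(e'))$ if $J$ is short, and $u_J\in H^0(P,\sI(e'))$ otherwise. Here $e'$ is either $e$ or $e+1$, and is the same for all $J$.
\end{enumerate}
A principal factor has degree $D$ and vanishes on $Z$. An auxiliary factor has degree $D$ or $D+1$. Since $d_j-D\geq D(D-1)$, the number $d_j-D$ is a non-negative integral combination of $D$ and $D+1$. We fix such a combination for each $j$, and take $F_j$ to be the product of one principal factor and the corresponding auxiliary factors. Let $\mathbf{A}$ be the vector space of the coefficients $u_J$ of all the factors of all the $F_j$, chosen independently.

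For a factor $G$ and $0\leq i\leq N$, put
\[ \alpha_J=t^Ju_J,\qquad \beta_{i,J}=t^J\,w_i(u_J)+(r+1)\,u_J\,w_i(t^J). \]
The degrees of these sections do not depend on $r$. By the Leibniz rule,
\begin{equation}\label{expand}
G=\sum_J\alpha_J\,t^{rJ},\qquad w_i(G)=\sum_J\beta_{i,J}\,t^{rJ}.
\end{equation}
If $G$ is principal, then $\alpha_J$ and $\beta_{i,J}$ lie in $\bb$, and \eqref{expand} also holds on $\wh\Pi$ with hats on $G$, $w_i(G)$, $\alpha_J$ and $\beta_{i,J}$.

For a non-empty $S\subset\{0,\ldots,N\}$, let $\PP_S$ be the projective space with coordinates $(Y_k)_{k\in S}$, and let $V_S$ be the space of forms of degree $\delta$ on it. With $i=\min S$, each factor $G$ gives two \emph{$S$-forms},
\[ g_G=\sum_J\alpha_J\,Y^J\qquad\text{and}\qquad g'_G=\sum_J\beta_{i,J}\,Y^J. \]
The sums run over the $J$ supported in $S$, and when $G$ is principal we use the coefficients $\wh{\alpha_J}$ and $\wh{\beta_{i,J}}$ instead. An $S$-form is a section of $L\boxtimes\sO(\delta)$ on $\wh\Pi\times\PP_S$, where $L$ is one of
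\begin{equation}\label{list}
(e'+\delta)H,\qquad \xi+(e'+\delta+1)H,\qquad (e+\delta)H-E,\qquad \xi+(e+\delta+1)H-E.
\end{equation}
Its value at a point $p\in\wh\Pi$ is an element of $V_S$, once $L$ is trivialized at $p$, and this value depends linearly on the point of $\mathbf{A}$. We say that a set $R$ of $S$-forms is \emph{free at $p$} if the resulting linear map $\mathbf{A}\to V_S^R$ is surjective. Here $R$ is regarded as a set of labels $g_G$, $g'_G$, so that freeness does not depend on a choice of coefficients.

Finally, for $p\in\wh\Pi$ lying over $x\in P$, define
\[ S(p)=\begin{cases}\{k \mid 0\leq k\leq N,\ t_k(x)\neq0\}&\text{if }x\notin Z,\\ \{k \mid 0\leq k\leq c,\ t_k(x)\neq0\}&\text{if }x\in Z,\end{cases} \]
and let $y(p)=[t_k(x)^r]_{k\in S(p)}\in\PP_{S(p)}$. The set $S(p)$ is non-empty by our choice of the $t_k$. The following lemma is the main point of the construction.

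\begin{lemma}\label{select}
Let $F$ be given by any point of $\mathbf{A}$, let $p\in W(F)$, and let $S=S(p)$. Then there is a set of $|S|-1$ $S$-forms which is free at $p$, and whose members all vanish at $(p,y(p))$.
\end{lemma}
\begin{proof}
Let $x$ be the image of $p$ in $P$ and let $i=\min S$, so that $t_i(x)\neq0$. A subset of a free set is free. Distinct factors have independent coefficients, so freeness can be checked one factor at a time.

Suppose first that $x\notin Z$. Then $p\notin E$, and the hats make no difference. Choose $f\in H^0(P,\sI(m))$ with $f(x)\neq0$. Each space of coefficients contains the sections $f^2\ell$ or the sections $f^2t_i\ell$, for $\ell\in H^0(P,\sO_P(1))$. As $\sO_P(1)$ is very ample, the pair $(u_J(x),w_i(u_J)(p))$ takes all values. For $J$ supported in $S$ we have $t^J(x)\neq0$, so the same is true of $(\alpha_J(p),\beta_{i,J}(p))$. Thus $\{g_G,g'_G\}$ is free at $p$ for every factor $G$.

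If $J$ is not supported in $S$, then $t^{rJ}(x)=0$. By \eqref{expand}, the form $g_G$ vanishes at $(p,y(p))$ if $G(x)=0$, and $g'_G$ does so if $w_i(G)(p)=0$. Now fix $j$. Since $F_j(x)=0$, some factor $G$ of $F_j$ vanishes at $x$. If a second factor $G_1$ of $F_j$ also vanishes there, we take $g_G$ and $g_{G_1}$. If not, then $w_i(F_j)(p)=0$ implies $w_i(G)(p)=0$, and we take $g_G$ and $g'_G$. Altogether we get a free set of $2c\geq N\geq|S|-1$ forms.

Next suppose that $x\in Z$. Now $|S|-1\leq c$, so one form for each $j$ is enough. Every $J$ supported in $S$ is short, and every short $J$ which is not supported in $S$ has $t^{rJ}(x)=0$.

If an auxiliary factor $G$ of $F_j$ vanishes at $x$, we take $g_G$. It is free at $p$, because $u_J(x)$ is arbitrary for short $J$. It vanishes at $(p,y(p))$ by \eqref{expand}, because $u_J(x)=0$ for all other $J$.

Otherwise $F_j=GQ$, with $G$ principal and $Q(x)\neq0$. From
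\[ \wh{F_j}=Q\,\wh G,\qquad \wh{w_i(F_j)}=Q\,\wh{w_i(G)}+w_i(Q)\,\wh G \]
we see that $\wh G$ and $\wh{w_i(G)}$ vanish at $p$. If $J$ is not short, then $u_J$ is a section of $\sI^2(e)$, so $u_J$ and $w_i(u_J)$ lie in $\sI\bb$. Hence $\wh{\alpha_J}$ and $\wh{\beta_{i,J}}$ lie in $\sI\cdot\sO_{\wh\Pi}$ and vanish at $p$. By \eqref{expand}, both $g_G$ and $g'_G$ vanish at $(p,y(p))$.

It remains to see that one of these two forms is free at $p$. If $\wh u(p)\neq0$ for some $u\in H^0(P,\sI(e))$, then $g_G$ is free. Suppose instead that $\wh u(p)=0$ for all such $u$. The sections $u$ and $w_i(u)$ generate $\bb$ where $t_i\neq0$, so $\wh{w_i(u)}(p)\neq0$ for some $u$. In this case $\wh{\beta_{i,J}}(p)=t^J(x)\,\wh{w_i(u_J)}(p)$, and so $g'_G$ is free.
\end{proof}

\begin{lemma}\label{general}
A general point of $\mathbf{A}$ has the following property. For every $p\in\wh\Pi$, every non-empty $S$, and every set $R$ of $|S|-1$ $S$-forms which is free at $p$, the members of $R$ have only finitely many common zeros in $\{p\}\times\PP_S$.
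\end{lemma}
\begin{proof}
There are finitely many pairs $(S,R)$, so we may fix one. The points at which $R$ is free form an open subset $U\subset\wh\Pi$. For each $p\in U$, the points of $\mathbf{A}$ for which the conclusion fails at $p$ have codimension at least $\delta+1=2N$, by (\ref{codim}). Since $\dim U\leq 2N-1$, the closed subset of $U\times\mathbf{A}$ on which the conclusion fails does not dominate $\mathbf{A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Let $F$ be given by a point of $\mathbf{A}$ as in (\ref{general}), and put $M=2\xi-E+bH$. By (\ref{ambient}), $M$ is ample on $\wh\Pi$. For each $L$ in \eqref{list}, the difference $M-L$ is a non-negative combination of the nef classes $\xi-E+(m+2)H$, $\xi+2H$ and $H$. So $M-L$ is nef. We claim that every integral curve $C\subset W(F)$ satisfies
\begin{equation}\label{height}
r\,H\cdot C\leq N\delta^{N-1}\,M\cdot C.
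\end{equation}

Let $S$ be the value of $S(p)$ at a general point $p\in C$, and let $s=|S|-1\leq N$. The sections $t_k$ with $k\in S$ have no common zero on $C$. Indeed, if $C$ does not lie over $Z$, then the remaining sections among $t_0,\ldots,t_N$ vanish identically on $C$. If $C$ does lie over $Z$, the same holds among $t_0,\ldots,t_c$. So $y=[t_k^r]_{k\in S}$ is a morphism $C\to\PP_S$, and $y^*\sO(1)$ has degree $r\,H\cdot C$. If $s=0$ this degree is zero, and \eqref{height} holds.

Let $s\geq1$. There are only finitely many sets of $S$-forms, so a single set $R$ satisfies the conclusion of (\ref{select}) at infinitely many points $p\in C$ with $S(p)=S$. Its $s$ members then vanish on the whole graph of $y$. By (\ref{general}), their common zero set has a finite fiber over any such $p$. We apply (\ref{bezout}) on the normalization of $C$. Each $L_k$ has degree at most $M\cdot C$, so $r\,H\cdot C\leq s\delta^{s-1}M\cdot C$. This proves \eqref{height}.

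By the choice of $r$, inequality \eqref{height} says that $M-2(2a+b)H$ is nef on $W(F)$. Adding the ample class $M$ and dividing by two, we find that
\[ M-(2a+b)H=2(\xi-aH)-E \]
is ample on $W(F)$. By openness of ampleness, the same holds for general $F$.
\end{proof}

\subsection{General Complete Intersections Containing $Z$}

We now return from the blow-up to the cotangent sheaf itself.

\begin{proof}[Proof of Theorem \ref{B}]
Let $F$ be general, with zero scheme $X$. As $\sI(d_j)$ is globally generated and $\dim Z\leq n$, the scheme $X$ is a complete intersection of dimension $n$. Let $\nu:B\to\PP(\Omega_X)$ be the blow-up along $\PP(\Omega_Z)$. It is the schematic closure of $\PP(\Omega_X)-\PP(\Omega_Z)$ in $\wh\Pi$, so it is a closed subscheme of $W(F)$. By (\ref{blowup}), the line bundle $A=2(\xi-aH)-E$ is ample on $B$.

For $l\gg0$ the bundle $lA$ is globally generated, and $\nu_*\sO_B(-lE)=\bb^l\cdot\sO_{\PP(\Omega_X)}$. So the sections of $lA$ give sections of $2l(\xi-aH)$ on $\PP(\Omega_X)$ with no common zero outside $\PP(\Omega_Z)$. This proves (1). In particular, for every integral curve $C\subset\PP(\Omega_X)$,
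\begin{equation}\label{curves}
C\not\subset\PP(\Omega_Z)\quad\Longrightarrow\quad \xi\cdot C\geq a\,H\cdot C\geq H\cdot C\geq0.
\end{equation}

In (2), each property passes from $\Omega_X$ to its quotient $\Omega_Z$. Conversely, if $\Omega_Z$ is nef, then so is $\Omega_X$ by \eqref{curves}. For the other two properties, let $T\subset\PP(\Omega_X)$ be a closed subset such that $\xi$ is ample on $T\cap\PP(\Omega_Z)$. For some rational $0<\epsilon<1$ the class $\xi-\epsilon H$ is nef on $T\cap\PP(\Omega_Z)$, and then on all of $T$ by \eqref{curves}. Since $\xi$ is a positive combination of $\xi-\epsilon H$ and the ample class $\xi+3H$, it is ample on $T$. If $\Omega_Z$ is ample, we apply this to $T=\PP(\Omega_X)$. If $\Omega_Z$ is quasi-ample, we apply it to the preimage $T$ of an integral curve in $X$. Such a curve either lies in $Z$ or meets $Z$ in a finite set, and in both cases $\xi$ is ample on $T\cap\PP(\Omega_Z)$.

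For (3), smoothness follows from the dimension count of Kleiman and Altman \cite{KA79}. At $x\notin Z$ the $1$-jets of the $F_j$ are arbitrary. So the condition that $X$ pass through $x$ and be singular there has codimension $c+(n+1)=N+1$. At $x\in Z_k$, the differentials of the $F_j$ form an arbitrary $c$-tuple in the annihilator of $T_xZ$, which has dimension $N-k$. They are linearly dependent in codimension $n-k+1>\dim Z_k$. Thus a general $X$ is smooth.

Finally, let $g:B\to X$ be the projection. By Serre vanishing, $g_*\sO_B(lA)$ is $0$-regular for $l\gg0$, and so it is globally generated. It is a subsheaf of $\Sym^{2l}\Omega_X\otimes\sO_X(-2al)$, and the two sheaves agree over $X-Z$.
\end{proof}

\section{Constructing Varieties with Prescribed Cotangent Positivity}\label{sec:ex}

In this section we choose $Z$ so as to produce varieties with given properties. We first determine which schemes can lie on a variety with positive cotangent bundle.

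\begin{thm}\label{embed}
For a projective scheme $Z$, the following are equivalent.
\begin{enumerate}
\item $\Omega_Z$ is ample.
\item $Z$ is a closed subscheme of a smooth projective variety with ample cotangent bundle.
\item For every $n\geq\max\{1,\dim TZ\}$, $Z$ is a closed subscheme of a smooth $n$-dimensional complete intersection in $\PP^{2n}$ with ample cotangent bundle.
\end{enumerate}
The same holds with ``ample'' replaced throughout by ``quasi-ample'' or by ``nef''.
\end{thm}
\begin{proof}
Clearly (3) implies (2) and (2) implies (1). Assume (1), and embed $Z$ in some projective space. The secant lines of $Z$ sweep out a set of dimension at most $2\dim Z+1\leq n+1\leq2n$. Its embedded tangent spaces sweep out a set of dimension at most $\dim TZ\leq n$. So a general linear projection embeds $Z$ in $\PP^{2n}$, and we apply (\ref{B}).
\end{proof}

Note that if $Z$ is defined over a number field, then all the general choices can be made over that field. So Lang's conjecture, that a variety with ample cotangent bundle over a number field has finitely many rational points, is equivalent to its special case for complete intersections of dimension $n$ in $\PP^{2n}$.

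Using non-reduced subschemes, we can transfer the behavior of an arbitrary vector bundle to a cotangent bundle.

\begin{thm}\label{bundles}
Let $\sE$ be a vector bundle on a smooth projective variety $Y$ of dimension $s\geq1$, and let $n\geq2s+\operatorname{rk}\sE$. There are a smooth $n$-dimensional complete intersection $X\subset\PP^{2n}$, a smooth subvariety $Y'\subset X$, and a finite surjective morphism $\varphi:Y'\to Y$, such that
\begin{enumerate}
\item $\varphi^*\sE$ is a quotient of $\Omega_X|_{Y'}$;
\item $\Omega_X$ is ample (respectively quasi-ample, nef) if and only if $\sE$ is;
\item $\Sym^{2l}\Omega_X\otimes\sO_X(-2l)$ is globally generated over $X-Y'$ for $l\gg0$.
\end{enumerate}
\end{thm}
\begin{proof}
Polarize $Y\times\PP^s$ by $\sO_Y(1)\boxtimes\sO(1)$, with $\sO_Y(1)$ very ample. Let $Y'$ be the intersection of $s$ general hypersurfaces of large degree $d$. By (\ref{B}) with $Z=\emptyset$, the variety $Y'$ is smooth with ample cotangent bundle. Its fiber over a given point of $Y$ is cut out in $\PP^s$ by $s$ arbitrary forms of degree $d$. By (\ref{codim}), this fiber is infinite only in codimension at least $d+1>s$. So the projection $\varphi:Y'\to Y$ is finite, and hence surjective.

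Now let $Z=\Spec_{Y'}(\sO_{Y'}\oplus\varphi^*\sE)$. By Example \ref{thick}, we have $\dim TZ\leq n$ and $\Omega_Z|_{Y'}=\Omega_{Y'}\oplus\varphi^*\sE$, and $\Omega_Z$ is ample, quasi-ample or nef exactly when $\sE$ is. Embed $Z$ in $\PP^{2n}$ as in the proof of (\ref{embed}), and apply (\ref{B}) with $a=1$.
\end{proof}

\begin{cor}\label{qa}
For every $n\geq4$ there is a smooth, simply connected, $n$-dimensional complete intersection $X\subset\PP^{2n}_\CC$ such that
\begin{enumerate}
\item $\Omega_X$ is quasi-ample, and $\Sym^{2l}\Omega_X\otimes\sO_X(-2l)$ is globally generated outside a smooth surface for $l\gg0$;
\item $\Omega_X$ is not ample, and not even semiample;
\item the algebra $\bigoplus_{l\geq0}H^0(X,\Sym^l\Omega_X)$ is not finitely generated.
\end{enumerate}
\end{cor}
\begin{proof}
Let $Z\subset\PP^{2n}$ be the surface of Example \ref{bidisc}, so that $\dim TZ=4$. By (\ref{B}) we get a smooth $X$ which satisfies (1) and for which $\Omega_X$ is not ample. It is simply connected by the Lefschetz theorem.

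Since $\Omega_X$ is quasi-ample, $\xi$ has positive degree on every curve in $\PP(\Omega_X)$. If $\xi$ were semiample, a multiple of it would define a finite morphism, and $\xi$ would be ample. This proves (2). By (1), $\xi$ is nef and big. The section ring of a nef and big line bundle is finitely generated only if the bundle is semiample \cite[2.3.15]{L04}, which proves (3).
\end{proof}

For $n\geq5$ no locally symmetric variety is needed. We may instead apply (\ref{bundles}) to Mumford's line bundle on a ruled surface, which has positive degree on every curve but is not ample \cite[Example 10.6]{H70}.

We end with the case $\dim Z=n$. Here $Z$ is a component of $X$, and Theorem \ref{B} gives information about the residual component. Recall that two distinct subvarieties of $P$ of the same dimension are \emph{linked} if their union is a complete intersection \cite{PS74}.

\begin{thm}\label{link}
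Let $P$ be a smooth projective variety with a very ample line bundle, and let $Y_0\subset P$ be a smooth subvariety of dimension $1\leq n\leq3$, where $2n\leq\dim P$. Then there are smooth subvarieties $Y_1,Y_2,\ldots$ of $P$, with $Y_{k+1}$ linked to $Y_k$, such that $\Omega_{Y_k}$ is ample for all $k\geq n$.
\end{thm}
\begin{proof}
Suppose $Y_k$ has been constructed, and let $c$ be its codimension. Let $F_1,\ldots,F_c$ be general equations of large degrees vanishing on $Y_k$, with zero scheme $X$. We first check, as in \cite{PS74}, that the residual variety is smooth. On the blow-up of $P$ along $Y_k$, the $F_j$ define general members of very ample linear systems. So their intersection $Y_{k+1}$ there is smooth and irreducible of dimension $n$.

The fiber of $Y_{k+1}\to P$ over a point $x\in Y_k$ is the linear subscheme of $\PP^{c-1}$ defined by the $c\times c$ matrix of the normal derivatives of the $F_j$ at $x$. For fixed $x$ this matrix is arbitrary, so it has corank at least two only in codimension $4>n$. Thus every non-empty fiber is a reduced point, and $Y_{k+1}\to P$ is a closed immersion. Its image meets $Y_k$ exactly where the matrix is singular. In particular it avoids any finite subset of $Y_k$ chosen in advance. The complete intersection $X$ is supported on $Y_k\cup Y_{k+1}$ and is generically reduced, hence reduced. So $Y_{k+1}$ is linked to $Y_k$.

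We choose $Y_{k+1}$ to avoid one point on each component of $Y_0\cap\cdots\cap Y_k$. Then $Y_0\cap\cdots\cap Y_k$ is finite for $k\geq n$. For such a $k$, suppose that $C\subset\PP(\Omega_{Y_k})$ is an integral curve with $(\xi-H)\cdot C<0$. Applying \eqref{curves} to $Z=Y_{k-1}$ and $X=Y_{k-1}\cup Y_k$, we get $C\subset\PP(\Omega_{Y_{k-1}})$. Repeating this, we find that $C$ lies over $Y_0\cap\cdots\cap Y_k$, and so over a point. But then $H\cdot C=0$ and $\xi\cdot C>0$, a contradiction. Therefore $\xi-H$ is nef on $\PP(\Omega_{Y_k})$. Since $\xi+3H$ is ample, so is $\xi$.
\end{proof}

In projective space, an even number of links preserves the modules $\bigoplus_t H^i(\sI_Y(t))$, $1\leq i\leq n$, up to a shift in degree. So the intermediate cohomology of any smooth surface in $\PP^4$, or of any smooth threefold in $\PP^6$, is up to a shift that of one with ample cotangent bundle. For example, starting from the projected Veronese surface in $\PP^4_\CC$, two links give a surface in $\PP^4_\CC$ which has ample cotangent bundle and is not arithmetically Cohen--Macaulay.

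\begin{thebibliography}{99}

\bibitem{B11} O. Benoist, \emph{Le th\'eor\`eme de Bertini en famille}, Bull. Soc. Math. France \textbf{139} (2011).

\bibitem{BD18} D. Brotbek and L. Darondeau, \emph{Complete intersection varieties with ample cotangent bundles}, Invent. Math. \textbf{212} (2018), 913--940.

\bibitem{CR20} I. Coskun and E. Riedl, \emph{Effective bounds on ampleness of cotangent bundles}, Bull. London Math. Soc. \textbf{52} (2020).

\bibitem{D05} O. Debarre, \emph{Varieties with ample cotangent bundle}, Compos. Math. \textbf{141} (2005).

\bibitem{De20} Y. Deng, \emph{On the Diverio--Trapani conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020).

\bibitem{H70} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. \textbf{156}, Springer, 1970.

\bibitem{J09} K. Jabbusch, \emph{Positivity of cotangent bundles}, Michigan Math. J. \textbf{58} (2009); arXiv:0803.0622.

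\bibitem{KA79} S. Kleiman and A. Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979).

\bibitem{L04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{PS74} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. \textbf{26} (1974).

\bibitem{S92} M. Schneider, \emph{Symmetric differential forms as embedding obstructions and vanishing theorems}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem{SB95} N. I. Shepherd-Barron, \emph{Infinite generation for rings of symmetric tensors}, Math. Res. Lett. \textbf{2} (1995).

\bibitem{X18} S.-Y. Xie, \emph{On the ampleness of the cotangent bundles of complete intersections}, Invent. Math. \textbf{212} (2018).

\end{thebibliography}

\end{document}
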